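\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GLZ}{\mathrm{GL}(2,\Z)}
\newcommand{\GLQ}{\mathrm{GL}(2,\Q)}
\newcommand{\MZ}{\Z^{2\times2}}
\newcommand{\MQ}{\Q^{2\times2}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\FRat}{\operatorname{FRat}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A short proof of decidability for flat rational subsets\\
of $\GLQ$ and singular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

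\begin{document}
\maketitle

\begin{abstract}
Diekert, Potapov, and Semukhin proved that membership is decidable for several
families of flat rational sets of $2\times2$ matrices over $\Q$, for
nonsingular as well as singular targets. We give a short, self-contained proof
of these results. It rests on an automaton whose states record cosets of
$\GLZ$, and on Gauss reduction of bases of $\Z^2$. For singular targets it
lowers the running time from doubly to singly exponential. The coset automaton
also decides emptiness of Boolean combinations of flat rational subsets of
$\GLQ$ over $\GLZ$. Finally, we shorten the proof of the dichotomy for finitely
generated groups between $\GLZ$ and $\GLQ$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Questions about products of matrices are easy to state and often impossible to
decide. The basic example is the \emph{membership problem}, which asks whether
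a target $g$ is a product of given matrices. For integer matrices, Markov
\cite{Markov} proved it undecidable in dimension six. Paterson \cite{Paterson}
did so in dimension three for $g=0$, the \emph{mortality problem}, and a recent
preprint \cite{QSDL} extends this to dimension two. Positive results therefore
need restrictions even for $2\times2$ matrices. Membership is decidable in
$\GLZ$ \cite{CK}. By work of Potapov and Semukhin, it remains decidable if the
given integer matrices are all nonsingular \cite{PSa}, or if they all have
determinant $0$ or $\pm1$ \cite{PSb}.

Diekert, Potapov, and Semukhin \cite{DPS} generalized these results to
\emph{flat rational sets}. Such a set is accepted by a finite automaton whose
transitions carry rational matrices, where only the labels on cycles are
restricted. Their main decidability results cover cycles labeled in $\GLZ$ and
three extensions. For nonsingular $g$, cycles may also carry matrices with
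$|\det|>1$. For arbitrary $g$, they may also carry singular integer matrices
and scalars $r>1$. For $g=0$, all scalars are allowed.

The proof in \cite{DPS} uses the Fatou property of groups to pass to subgroups
of finite index, among them a free subgroup of $\GLZ$ and congruence subgroups.
It merges the factors outside $\GLZ$ in logarithmically many rounds, each with
guessed coset representatives and new Smith normal forms. Further reductions
and a flooding procedure handle singular targets. Our proof needs none of these
steps, and its only prerequisite is the Hermite normal form.

In Section~\ref{sec:pre} we define the coset automaton. It removes all factors
outside $\GLZ$ at once. In Section~\ref{sec:mem} we prove the main result,
Theorem~\ref{thm:main}, which contains Theorems 7.1, 7.2, 8.1, and 8.2 of
\cite{DPS} and improves the last of them by one exponential. The other key
step is Lemma~\ref{lem:gauss}. It shows that if a product of unimodular
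matrices with entries in $\{0,\pm1\}$ is the identity, then two adjacent
factors multiply to a matrix of the same kind. Sections~\ref{sec:bool}
and~\ref{sec:dich}, which do not use Theorem~\ref{thm:main}, give short proofs
of the two structural results of \cite{DPS}: closure under Boolean operations
and the dichotomy.

Most ingredients have a history. The coset automaton is Schreier's rewriting
\cite{Schreier}; integer matrices of fixed determinant serve as states in
Raney's transducers \cite{Raney}. Saturating an automaton with shortcuts is due
to Benois \cite{Benois}. Lemma~\ref{lem:gauss} combines Gauss reduction with
Whitehead's peak reduction \cite{Whitehead}, which was applied to subgroups of
$\mathrm{SL}(2,\Z)$ in \cite{CGS}. It yields an explicit case of the
triangulations of Muller and Schupp \cite{MS}. Splitting a product at its
rank-one factors is standard \cite{BB,PSb}, and unipotent matrices are used
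to normalize the pieces in \cite{PSv,JK} and \cite[Sec.~8.1]{DPS}. The bound on
the number of expanding factors in Section~\ref{sec:proof} follows \cite{DPS}.

\section{Notation and preliminaries}\label{sec:pre}

We write $\|x\|$ for the largest absolute value of an entry of a matrix or
vector $x$, and $|u|$ for the Euclidean length of a vector $u$. The identity
matrix is $1$, and
\[
s_0=\mat1000,\qquad U=\mat1101,\qquad V=\mat1011 .
\]
Integer row operations bring a nonsingular $x\in\MZ$ to its \emph{Hermite
normal form} $h=\mat\alpha\beta0\gamma$, where $\alpha\ge1$ and
$0\le\beta<\gamma$. Thus
\begin{equation}\label{eq:hnf}
x\in\GLZ\,h\quad\text{for some $h\in\MZ$ with }\|h\|\le|\det x|.
\end{equation}

\subsection{Automata and flat rational sets}

For a monoid $M$, an \emph{$M$-NFA} $\cA=(Q,\delta,I,F)$ is a finite automaton
with transitions $\delta\subseteq Q\times M\times Q$, initial states $I$, and
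final states $F$. We let $|\cA|=|Q|+|\delta|$. The \emph{label} of a path is the
product of the labels of its transitions, so an empty path has label $1$. The
set $L(\cA)$ consists of the labels of paths from $I$ to $F$, and these sets
form the family $\Rat(M)$. The NFA is \emph{trim} if every state lies on such
an accepting path.

Let $K$ be a submonoid of $M$. The NFA is \emph{flat over $K$} if every
transition on a directed cycle has its label in $K$. A path uses each of the
other transitions at most once. The sets accepted by such NFAs form the family
$\FRat(M,K)$. Splitting into strongly connected components shows that they are
the finite unions of sets $L_0g_1L_1\cdots g_tL_t$ with $L_i\in\Rat(K)$ and
$g_i\in M$.

\subsection{The coset automaton}

Let $H$ be a subgroup of a group $G$, let $\cA$ be a $G$-NFA, and let
$R\subseteq G$ be finite. The \emph{coset automaton} $\cA_R$ is the $H$-NFA with
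state set $Q\times R$ and transitions
\[
(p,h)\xrightarrow{\;hah'^{-1}\;}(q,h')
\qquad\text{whenever $p\xrightarrow{a}q$ is in $\delta$ and $hah'^{-1}\in H$.}
\]
Its initial and final states will be chosen as needed.

\begin{lemma}\label{lem:coset}
\begin{enumerate}
\item[(a)] A path of $\cA_R$ from $(p,h)$ to $(q,h')$ has label $hxh'^{-1}$,
where $x$ labels a path of $\cA$ from $p$ to $q$.
\item[(b)] Let $p_0\xrightarrow{a_1}\cdots\xrightarrow{a_k}p_k$ be a path of
$\cA$, and suppose $a_1\cdots a_i\in Hh_i$ with $h_i\in R$ for $0\le i\le k$.
Then $\cA_R$ has a path from $(p_0,h_0)$ to $(p_k,h_k)$ with label
$h_0a_1\cdots a_kh_k^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The labels along a path of $\cA_R$ telescope. In (b) we have
$Hh_{i-1}a_i=Hh_i$, so all the required transitions exist.
\end{proof}

\section{The membership problem for flat rational sets}\label{sec:mem}

This section proves the main theorem. It concerns the monoids
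\begin{align*}
S&=\{\,ra \mid r\in\Q,\ r\ge1,\ a\in\MZ,\ \det a\in\{0,\pm1\}\,\},\\
P&=\GLZ\cup\{\,a\in\GLQ \mid |\det a|>1\,\},
\end{align*}
and the monoid $\Q S$ of all rational multiples of elements of $S$.

\begin{theorem}\label{thm:main}
Let $g\in\MQ$ and a $\MQ$-NFA $\cA$ be given by $n$ bits, with all entries
written as fractions of binary integers. Then $g\in L(\cA)$ can be decided
deterministically
\begin{enumerate}
\item[(a)] in time $2^{O(n^2)}$ if $g=0$ and $\cA$ is flat over $\Q S$;
\item[(b)] in time $2^{O(n^2)}$ if $\cA$ is flat over $S$;
\item[(c)] in time $2^{2^{O(n)}}$ if $g$ is nonsingular and $\cA$ is flat
over $P$.
\end{enumerate}
\end{theorem}

The size measure of \cite{DPS} is polynomially related to $n$. The monoid $S$
contains $\GLZ$, $0$, $s_0$, and all scalars $r>1$. Hence (a) gives
\cite[Thm.~8.1]{DPS}, (b) gives \cite[Thms.~7.1 and~8.2]{DPS}, and (c) gives
\cite[Thm.~7.2]{DPS}.

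We first treat integer labels. The three propositions below run in time
polynomial in the \emph{values} of the entries. Denominators and flatness enter
only in Section~\ref{sec:proof}.

\subsection{The membership problem for $\Rat(\GLZ)$}

Let $\Sigma$ be the finite set of matrices in $\GLZ$ with entries in
$\{0,\pm1\}$. It is closed under inversion. For $x\in\GLZ$ with columns $u,v$,
put $N(x)=|u|^2+|v|^2$. The least value of $N$ is $N(1)=2$.

\begin{lemma}\label{lem:gauss}
Let $x\in\GLZ$.
\begin{enumerate}
\item[(a)] In time polynomial in $N(x)$ we can write $x$ as a product of at
most $N(x)$ matrices from $\Sigma$.
\item[(b)] If $a,b\in\Sigma$ satisfy $N(xa)\le N(x)$ and $N(xb)\le N(x)$, then
$a^{-1}b\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by signed permutation matrices preserves $N$ and $\Sigma$. So we
may assume that the columns of $x$ satisfy $|u|\ge|v|$ and
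$c=\langle u,v\rangle\ge0$.

(a) We have $|u|^2|v|^2=c^2+(\det x)^2=c^2+1$. If $c=0$, then $|u|=|v|=1$ and
$x\in\Sigma$. Otherwise $|v|^4\le c^2+1<4c^2$, and so
$|u-v|^2=|u|^2-2c+|v|^2<|u|^2$. Thus $x=x'V$ for the matrix $x'$ with columns
$u-v,v$, and $N(x')<N(x)$. Continue with $x'$.

(b) Since $|u+v|^2\ge N(x)$, neither $xa$ nor $xb$ has a column $\pm(u+v)$. The
columns of $a$ and $b$ are therefore among $\pm\binom10$, $\pm\binom01$, and
$\pm\binom1{-1}$. Any two of these vectors have determinant $0$ or $\pm1$. By
Cramer's rule, the entries of $a^{-1}b$ are such determinants up to sign.
\end{proof}

\begin{proposition}\label{prop:glz}
Let $\cA$ be a $\GLZ$-NFA with $\|a\|\le B$ for all labels $a$ in $\delta$, and
let $p,q$ be states. In time polynomial in $|\cA|$ and $B$ we can decide
whether $1$ labels a path from $p$ to $q$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gauss}(a) we can subdivide the transitions so that all labels
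lie in $\Sigma$. Add a loop labeled $1$ at each state. Then, as long as this
produces a new transition, add $p_1\xrightarrow{ab}p_3$ whenever
$p_1\xrightarrow{a}p_2\xrightarrow{b}p_3$ and $ab\in\Sigma$. With $m$ states
there are at most $|\Sigma|m^2$ additions. The set of labels of paths from $p$
to $q$ does not change. We claim that if it contains $1$, then
$p\xrightarrow{1}q$ is now a transition.

Take a shortest nonempty path from $p$ to $q$ with label $a_1\cdots a_k=1$, and
suppose $k\ge2$. Let $x_i=a_1\cdots a_i$. Since $N(x_0)=N(x_k)$ is the least
value of $N$, the maximum of the $N(x_i)$ is attained at some $0<j<k$.
Lemma~\ref{lem:gauss}(b), applied to $x=x_j$, $a=a_j^{-1}$, and $b=a_{j+1}$,
gives $a_ja_{j+1}\in\Sigma$. So the path can be shortened, a contradiction.
\end{proof}

\subsection{Nonsingular target matrices}

\begin{proposition}\label{prop:nonsing}
Let $x$ and all labels of transitions of $\cA$ be nonsingular integer matrices
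of norm at most $B$, and let $p,q$ be states. In time polynomial in $|\cA|$ and
$B$ we can decide whether $x$ labels a path from $p$ to $q$.
\end{proposition}

\begin{proof}
Take $G=\GLQ$ and $H=\GLZ$, and let $R$ consist of all nonsingular integer
matrices of norm at most $2B^2$. Then $|R|\in O(B^8)$, and the transitions of
$\cA_R$ have labels of norm $O(B^5)$. By Proposition~\ref{prop:glz} it suffices
to show that $x$ labels a path from $p$ to $q$ in $\cA$ if and only if $1$
labels a path from $(p,1)$ to $(q,x)$ in $\cA_R$.

The ``if'' part is Lemma~\ref{lem:coset}(a). Conversely, let $x=a_1\cdots a_k$
label a path from $p$ to $q$. The determinant of each prefix $a_1\cdots a_i$
divides $\det x$, and $|\det x|\le2B^2$. By \eqref{eq:hnf} the prefix lies in
$Hh_i$ for some $h_i\in R$. We may choose $h_0=1$ and $h_k=x$, and then
Lemma~\ref{lem:coset}(b) applies.
\end{proof}

\subsection{Singular target matrices}

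We will cut a path at its singular labels and make the pieces small with the
following lemma.

\begin{lemma}\label{lem:small}
Let $x=(x_{ij})\in\MZ$ with $0<|\det x|\le C$.
\begin{enumerate}
\item[(a)] If the first column of $x$ has norm at most $C$, then
$\|xU^j\|\le2C$ for some $j\in\Z$. If the first row has norm at most $C$, then
$\|V^ix\|\le2C$ for some $i\in\Z$.
\item[(b)] If $|x_{11}|\le C$, then $\|V^ixU^j\|\le2C$ for some $i,j\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u,v$ be the columns of $x$, so that $xU^j$ has columns $u,v+ju$. Choose
$j$ with $v+ju=\theta u+w$, where $|\theta|\le\frac12$ and $w\perp u$. Then
$|w|=|\det x|/|u|\le C$, and hence $\|v+ju\|\le2C$. The second assertion follows
by transposition.

(b) If $x_{11}\ne0$, choose $i$ with $|x_{21}+ix_{11}|\le|x_{11}|$. If
$x_{11}=0$, then $x_{21}$ divides $\det x$, and we take $i=0$. In both cases
(a) applies to $V^ix$.
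\end{proof}

\begin{proposition}\label{prop:int}
Let $\cA$ be a $\MZ$-NFA and $g\in\MZ$. Suppose we are given $B\ge1$ such that
$g$ and all labels of transitions have norm at most $B$, and $|\det x|\le B$
for the label $x$ of every path. Then $g\in L(\cA)$ can be decided in time
polynomial in $|\cA|$ and $B$.
\end{proposition}

\begin{proof}
If $g$ is nonsingular, delete the transitions with singular labels and use
Proposition~\ref{prop:nonsing}. So let $g$ be singular, and trim $\cA$. A
transition labeled $0$ gives a positive answer if $g=0$, and it can be deleted
otherwise. Thus we may assume that every singular label $a$ has rank one.

Such a label is the product of an integer column and an integer row, both of
norm at most $B$. Completing each by its rotation through a right angle, we get
$a=es_0f$ with nonsingular $e,f\in\MZ$ of norm at most $B$. Replace the
transition $p\xrightarrow{a}q$ by
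\[
p\xrightarrow{\;e\;}p'\xrightarrow{\;s_0\;}q'\xrightarrow{\;f\;}q,
\]
where $p'$ and $q'$ are new states. Add loops labeled $U^{\pm1}$ at $p'$ and
loops labeled $V^{\pm1}$ at $q'$. Since $Us_0=s_0=s_0V$, the accepted set is
unchanged. A path that avoids $s_0$ can use new transitions only at its two
ends, so its label $x$ satisfies $0<|\det x|\le(2B^2)^2B=:C$. Call $(p,x,q)$ a
\emph{shortcut} if $\|x\|\le2C$ and $x$ labels a path from $p$ to $q$ that
avoids $s_0$. By Proposition~\ref{prop:nonsing} we can list all shortcuts in
polynomial time.

Suppose that $g$ is accepted. Cutting an accepting path at its
$s_0$-transitions gives
\begin{equation}\label{eq:cut}
g=x_0s_0x_1\cdots s_0x_k=\lambda_1\cdots\lambda_{k-1}\,uv\tr ,\qquad k\ge1.
\end{equation}
Here $u\ne0$ is the first column of $x_0$, the row $v\tr\ne0$ is the first row
of $x_k$, and $\lambda_i$ is the upper left entry of $x_i$. The loops let us
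multiply $x_i$ on the right by any power of $U$ if $i<k$, and on the left by
any power of $V$ if $i>0$. This changes none of $u$, $v$, $\lambda_i$, and $g$.

\emph{Case $g=0$.} Then some $\lambda_i$ is zero. By Lemma~\ref{lem:small}(b)
there is a shortcut $(p,x,q)$ with $x_{11}=0$ such that an $s_0$-transition
enters $p$ and an $s_0$-transition leaves $q$. Conversely, such a shortcut
gives a path with label $s_0xs_0=0$, and then $0$ is accepted because the NFA
is trim. So it suffices to inspect the list of shortcuts.

\emph{Case $g\ne0$.} Then
$|\lambda_1|\cdots|\lambda_{k-1}|\,\|u\|\,\|v\|=\|g\|\le C$, and all factors are
positive integers. By Lemma~\ref{lem:small} we may assume that every $x_i$ is
the label of a shortcut. A prefix $x_0s_0\cdots x_is_0$ of \eqref{eq:cut} has
columns $\lambda_1\cdots\lambda_iu$ and $0$, so its norm is at most $C$. Hence
all prefixes of \eqref{eq:cut} have norm at most $2C^2$. Form the graph whose
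vertices are the pairs $(p,y)$ with $p$ a state, $y\in\MZ$, and
$\|y\|\le2C^2$. Draw an edge from $(p,y)$ to $(q,yx)$ whenever $(p,x,q)$ is a
shortcut or an $s_0$-transition. We have just found a walk from $I\times\{1\}$
to $F\times\{g\}$, and conversely every such walk proves $g\in L(\cA)$. The
graph has polynomial size.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $d\le2^n$ be the product of all denominators in the input. There are at
most $n$ transitions. Write the label of a transition $\tau$ as
$a_\tau=r_\tau b_\tau$, where $r_\tau$ is a positive multiple of $1/d$ and
$b_\tau$ is an integer matrix whose entries have gcd $1$. For $a_\tau=0$, put
$r_\tau=1$ and $b_\tau=0$. Then $\|b_\tau\|\le2^n$. Let $\cB$ be the NFA $\cA$
with the labels $b_\tau$.

If $a_\tau\in\Q S$, then $|\det b_\tau|\le1$. If $a_\tau\in S$, then moreover
$r_\tau\ge1$. Consequently, in cases (a) and (b),
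\begin{equation}\label{eq:det}
|\det x|\le(2\cdot4^n)^n\quad\text{for the label $x$ of every path of $\cB$.}
\end{equation}
Since $0\in L(\cA)$ if and only if $0\in L(\cB)$, Proposition~\ref{prop:int}
proves (a), and also (b) for $g=0$.

From now on let $g\ne0$. In case (c), delete the transitions with singular
labels. Call $\tau$ \emph{heavy} if $r_\tau\ne1$ or $|\det b_\tau|>1$. We bound
how often a path with label $g$ can use a heavy transition. Give $\tau$ the
\emph{weight} $r_\tau$ in case (b) and the weight $|\det a_\tau|$ in case (c).
All weights are positive multiples of $d^{-2}$, hence at least $4^{-n}$. A
transition on a cycle has weight at least $1$. If it is heavy, its weight
exceeds $1$ and is therefore at least $1+4^{-n}$.

Along a path with label $g$, the product of the weights is at most
$2\cdot4^n$. Indeed, in case (c) it equals $|\det g|$. In case (b) it is at most
$\|g\|$, because $g$ is this product times a nonzero integer matrix. So if the
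path uses a heavy transition on a cycle $k$ times, then
$(1+4^{-n})^k\,4^{-n^2}\le2\cdot4^n$. As $(1+4^{-n})^{4^n}\ge2$, we obtain
\[
k\le t:=4^n(2n^2+2n+1).
\]

Now run through all integer vectors $\nu=(\nu_\tau)$, indexed by the heavy
transitions, such that $0\le\nu_\tau\le t$, and $\nu_\tau\le1$ if $\tau$ is on
no cycle. There are at most $(t+1)^n=2^{O(n^2)}$ of them. Let $\cB_\nu$ be
$\cB$ with a counter for each heavy transition. Its states are the pairs
$(p,\mu)$ with $0\le\mu\le\nu$, and a heavy transition $\tau$ increments
$\mu_\tau$. The initial states are $I\times\{0\}$, and the final states are
$F\times\{\nu\}$. Put $g_\nu=g/\prod_\tau r_\tau^{\nu_\tau}$, which can be
computed in time $2^{O(n)}$. Scalars are central, so
\[
g\in L(\cA)\iff
\text{for some $\nu$, the matrix $g_\nu$ is integral and $g_\nu\in L(\cB_\nu)$.}
\]

We decide the right-hand side by Proposition~\ref{prop:int}, noting that
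$|\cB_\nu|\le2^{O(n^2)}$. In case (b), at most $n$ factors of
$\prod_\tau r_\tau^{\nu_\tau}$ are less than $1$, so $\|g_\nu\|\le2^nd^n$. By
\eqref{eq:det} we can take $B=2^{O(n^2)}$. In case (c), a path of $\cB_\nu$ uses
heavy transitions at most $nt$ times. So the determinant of its label is at
most $(2\cdot4^n)^{nt}$ in absolute value, and $\|g_\nu\|\le2^nd^{nt}$. Here we
can take $B=2^{2^{O(n)}}$. \qed

\section{Boolean combinations of flat rational sets}\label{sec:bool}

In this section we prove \cite[Thm.~6.6]{DPS}, without its hypothesis that the
indices below are computable. A family of sets is an \emph{effective relative
Boolean algebra} if it is effectively closed under union and difference, and
emptiness is decidable. We assume that the elements of the group $G$ are named
by the words of a decidable language, and that products and inverses are
computable on names.

\begin{theorem}\label{thm:bool}
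Let $H\le G$ be a subgroup with decidable membership such that $\Rat(H)$ is an
effective relative Boolean algebra and $[H:H\cap g^{-1}Hg]$ is finite for all
$g\in G$. Then $\FRat(G,H)$ is an effective relative Boolean algebra, and
emptiness is decidable for finite Boolean combinations of its members.
\end{theorem}

\begin{corollary}\label{cor:bool}
Emptiness is decidable for finite Boolean combinations of sets in
$\FRat(\GLQ,\GLZ)$.
\end{corollary}

\begin{proof}
The rational subsets of a finitely generated virtually free group, such as
$H=\GLZ$, form an effective Boolean algebra \cite{Sen,Silva}. Given $g$, choose
$d\ge1$ such that $dg$ and $dg^{-1}$ are integral. Then $H\cap g^{-1}Hg$
contains the kernel of reduction modulo $d^2$, which has finite index in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bool}]
Union and emptiness are immediate for NFAs, so consider the difference. The
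cosets $Hx$ inside $HgH$ correspond to the cosets of $H\cap g^{-1}Hg$ in $H$,
so there are finitely many. By induction, every product $Hg_1H\cdots g_tH$ is a
finite union of cosets $Hx$. Hence, if $\cA$ and $\cA'$ are flat over $H$, the
labels of their paths meet only finitely many cosets.

In both NFAs, explore the pairs $(p,Hx)$ such that $x$ labels a path from an
initial state to $p$. The search terminates, and it is effective because
$Hx=Hy$ means $xy^{-1}\in H$. Choose a set $R$ with $1\in R$ that has exactly
one element in $H$ and in each other coset found. For $h\in R$, let
$L_h\in\Rat(H)$ be accepted by $\cA_R$ with initial states $I\times\{1\}$ and
final states $F\times\{h\}$. Lemma~\ref{lem:coset} gives
$L(\cA)=\bigcup_{h\in R}L_hh$. Likewise $L(\cA')=\bigcup_{h\in R}L'_hh$. The
cosets $Hh$ are disjoint, so
\[
L(\cA)\setminus L(\cA')=\bigcup_{h\in R}(L_h\setminus L'_h)\,h ,
\]
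and we can compute a flat NFA for this set.

It follows that every Boolean combination can be rewritten as $L$ or as
$G\setminus L$ with $L\in\FRat(G,H)$. If $G\notin\FRat(G,H)$, then
$G\setminus L$ is never empty. Otherwise we build a fixed NFA for $G$ into the
algorithm and compute $G\setminus L$ as above.
\end{proof}

\section{Dichotomy in $\GLQ$}\label{sec:dich}

We finally prove \cite[Thm.~5.4]{DPS}. The case distinction is the same as
there, but one pumping argument gives the last assertion in both cases. For
$q\ge2$, the group $\BS(1,q)=\langle a,t\mid tat^{-1}=a^q\rangle$ has trivial
center, and it acts faithfully on $\Q$ by $a\colon\xi\mapsto\xi+1$ and
$t\colon\xi\mapsto q\xi$.

\begin{theorem}\label{thm:dich}
Let $G$ be finitely generated with $\GLZ<G\le\GLQ$. Then exactly one of the
following holds.
\begin{enumerate}
\item $G\cong\GLZ\times\Z^k$ for some $k\ge1$.
\item $G$ contains some $\BS(1,q)$, $q\ge2$, as a subgroup of infinite index.
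\end{enumerate}
In both cases $\Rat(G)$ is not closed under intersection.
\end{theorem}

\begin{proof}
An infinite rational subset of a group contains elements $x,yx,y^2x$ with
$y\ne1$. Indeed, a trim NFA for it has a cycle with a label other than $1$, and
we can traverse this cycle zero, one, or two times.

Let $Z$ be the group of positive scalars in $G$. Suppose first that
$G=\GLZ\,Z$. This product is direct, so $Z$ is finitely generated, and it is
abelian, torsion-free, and nontrivial. This is case 1. For $1\ne z\in Z$,
\[
(zU)^*V^*\cap U^*(zV)^*=\{\,c_i\mid i\ge0\,\},\qquad\text{where }c_i=z^iU^iV^i .
\]
By comparing determinants, a triple $x,yx,y^2x$ in this set with $y\ne1$ is of
the form $c_i,c_{i+m},c_{i+2m}$ with $m\ne0$. But
$c_{i+m}c_i^{-1}=c_{i+2m}c_{i+m}^{-1}$ says that $U^m$ and $V^m$ commute, which
is false. So the set is not rational.

Otherwise, take $g\in G\setminus\GLZ\,Z$. Its Smith normal form is $g=etf$ with
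$e,f\in\GLZ$ and $t=r\mat q001$, where $r>0$ is rational and $q\ge1$ is an
integer. Then $t\in G$, and $q\ge2$ by the choice of $g$. We have
$tUt^{-1}=U^q$, and $U,t$ act as the M\"obius maps $\xi+1$ and $q\xi$. So they
generate $\BS(1,q)$. This subgroup is upper triangular, so the powers of $V$ lie
in distinct cosets of it. This is case 2.

In any group that contains $\BS(1,q)$, the set
$t^*a(t^{-1})^*\cap a^*=\{\,a^{q^i}\mid i\ge0\,\}$ is not rational, because no
three distinct powers of $q$ are in arithmetic progression (compare
\cite{CCZ}). This proves the last assertion in case 2. It also shows that
$\GLZ$ contains no $\BS(1,q)$, since $\Rat(\GLZ)$ is a Boolean algebra. A copy
of $\BS(1,q)$ in $\GLZ\times\Z^k$ would meet the central factor $\Z^k$ trivially
and so embed in $\GLZ$. Hence the two cases exclude each other.
\end{proof}

\section{Conclusion and open problems}

All the membership results of \cite{DPS} reduce to Proposition~\ref{prop:int},
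and flatness serves only to bound denominators and determinants. By
\cite[Thm.~1.1]{QSDL}, mortality is undecidable for integer matrices of
determinant $\pm p$, with $p$ prime, together with one matrix of rank one. So
Proposition~\ref{prop:int} needs its bound on determinants, and
Theorem~\ref{thm:main}(c) needs a nonsingular target.

\subsubsection*{Open problems}
\begin{itemize}
\item Can Theorem~\ref{thm:main}(c) be improved to singly exponential time?
\item Is membership for $\FRat(\GLQ,\GLZ)$ in $\mathbf{NP}$, as asked in
\cite{DPS}? Our coset automaton has exponential size and does not settle this.
\end{itemize}

\end{document}
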